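# The Limit of Kennedy–O'Hagan Calibration with Estimated Hyperparameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of Kennedy and O'Hagan is the standard Bayesian approach to calibrating an imperfect computer model. Its large-sample theory has so far concerned simplified versions in which the correlation function is chosen in advance. This work finds the limit of the method when the variance and length-scales of the discrepancy, and the noise variance, are learned from the data, through priors or by maximum likelihood. Although the calibration parameter is unidentifiable in the model, its posterior concentrates. With the Gaussian correlation function, a bounded variance, a smooth computer model and a physical process of finite smoothness, it concentrates at the $L_2$ calibration parameter, for which the method is commonly held to be inconsistent. With a Matérn correlation function and a discrepancy in its native space, it concentrates at the minimizer of a thin-plate spline seminorm. In both cases we prove a Bernstein–von Mises theorem given the hyperparameters, with a spread much larger than $n^{-1/2}$.

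## 1 Introduction

Computer models of physical systems usually contain parameters that cannot be measured. Estimating them from physical observations is called *calibration*. A model is *imperfect* if no parameter value reproduces the system exactly.

Kennedy and O'Hagan (2001) represent this imperfection by a discrepancy function with a Gaussian process prior. Their method, abbreviated as KO calibration, is used throughout science and engineering. However, a change in the parameter can be absorbed by the discrepancy, so it is unclear what the method estimates (Brynjarsdóttir and O'Hagan, 2014; Li and Xiong, 2026).

The available answers concern simplified procedures. For noiseless data and a known correlation function, Tuo and Wu (2016) prove that the likelihood estimator converges to the minimizer of a reproducing kernel Hilbert space (RKHS) norm of the discrepancy. This generally differs from the $L_2$ calibration parameter of Tuo and Wu (2015). They also show that shrinking the length-scale along a prescribed sequence restores $L_2$-consistency, and they report a numerical example in which estimating it does not help. Tuo, Wang and Wu (2020) allow noise, with a known correlation function and a prescribed variance ratio.

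Several modifications of the method have since been designed to target the $L_2$ parameter (Plumlee, 2017; Tuo, 2019; Xie and Xu, 2021; Gu, Xie and Wang, 2022). Zhang and Wang (2024) unify the two targets through Sobolev calibration, in which the user selects the norm. They leave fixed designs and a Bayesian version for future work.

In applications the hyperparameters are estimated, and to our knowledge the limit of the method has not been determined in that case. In this work, we show that estimating them changes the answer. The posterior collapses onto the minimizers of a criterion that is not the RKHS norm of any fixed kernel in the family. Under the conditions stated below, the criterion is as follows.

| Correlation function | Physical process | Learned length-scale | Criterion |
|---|---|---|---|
| Gaussian | finite smoothness | tends to $0$ | $L_2$ norm |
| Matérn | in the RKHS | tends to $\infty$ | thin-plate seminorm |

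Related work on hyperparameters does not involve a calibration parameter. It includes the rescaled Gaussian kernel of van der Vaart and van Zanten (2009), the scale estimates of Szabó, van der Vaart and van Zanten (2013) and Karvonen et al. (2020), and the length-scale estimates of Pramanick and Karvonen (2026). The spline limit of Matérn regression at long length-scales is studied by Barthelmé et al. (2023). Our proofs use the evidence lower bound of Ghosal, Ghosh and van der Vaart (2000). As in Rousseau and Szabó (2017), one set of hyperparameters serves both the hierarchical and the empirical Bayes procedures.

Section 2 describes the method and Section 3 states the results. Section 4 treats random physical processes, Section 5 gives examples, and Section 6 concludes. The formal conditions and all proofs are in the supplement.

## 2 Kennedy–O'Hagan Calibration

### 2.1 Background and Problem Settings

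Let $\Omega=[0,1]^d$. At fixed design points we observe
$$y_i=f_p(x_i)+\varepsilon_i,\qquad i=1,\dots,n,$$
where $f_p$ is the physical process and the $\varepsilon_i$ are independent $N(0,\sigma_0^2)$. The computer model $f_s(x,\theta)$, $\theta\in\Theta\subset\mathbb R^q$, is known. Put $\delta_\theta=f_p-f_s(\cdot,\theta)$.

KO calibration models $f_p$ as $f_s(\cdot,\theta)$ plus a centered Gaussian process with variance $\tau^2$ and inverse length-scale $\kappa$. The noise variance $\sigma^2$ is unknown. Write $\eta=(\tau,\kappa,\sigma)$, let $G$ be the covariance matrix of the process at the design, and let $\Sigma=\sigma^2I+G$. With $\mathbf f_\theta=(f_s(x_i,\theta))_i$, the likelihood is proportional to $e^{-L/2}$, where
$$L(\theta,\eta)=\log\det\Sigma+(y-\mathbf f_\theta)^{T}\Sigma^{-1}(y-\mathbf f_\theta).$$

### 2.2 Estimation of the Parameters

Let $\Pi$ be the prior on $(\theta,\eta)$. Let $\mathcal E_n$ consist of the $\eta$ in its range for which $\tau$ and every component of $\kappa$ lie in $[e^{-n},e^n]$. Throughout, $\hat\eta$ is any one of the following:

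1. a draw from the posterior of $\eta$;
2. the $\eta$-component of a maximum likelihood estimator over $\Theta\times\mathcal E_n$;
3. a maximizer over $\mathcal E_n$ of the likelihood with $\theta$ integrated against its prior.

Inference uses $\Pi(\cdot\mid y,\hat\eta)$, or the point estimator $\hat\theta\in\arg\min_\theta L(\theta,\hat\eta)$. In case 1, averaging over $\hat\eta$ gives the fully Bayesian posterior $\Pi(\cdot\mid y)$.

### 2.3 Selection of the Correlation Function

For each of the two standard families we define a scalar $v=v(\eta)$ and a criterion $J$.

**Gaussian case.** The covariance is $\tau^2\exp\{-\sum_j\kappa_j^2(x_j-x_j')^2\}$, as in Kennedy and O'Hagan (2001). Set
$$v=\frac{\pi^{d/2}\tau^2}{\kappa_1\cdots\kappa_d},\qquad J(\theta)=\|\delta_\theta\|^2_{L_2(\Omega)}.$$

**Matérn case.** Fix $\nu>0$ and put $m=\nu+d/2$. The covariance is $\tau^2\Phi(\kappa|x-x'|)$, where $\kappa$ is a scalar, $\Phi(t)=2^{1-\nu}t^\nu K_\nu(t)/\Gamma(\nu)$, and $K_\nu$ is the modified Bessel function. Let $\mathcal F$ be the unitary Fourier transform. For $g$ in the Sobolev space $W^m(\Omega)$ and $\kappa\ge0$, define
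$$\|g\|_{m,\kappa}^2=\inf\Big\{\int(\kappa^2+|\omega|^2)^m|\mathcal FF|^2d\omega:\ F\in W^m(\mathbb R^d),\ F|_\Omega=g\Big\}.$$
Then $|g|_m:=\|g\|_{m,0}$ is the thin-plate seminorm (Duchon, 1977), minimized over extensions. With $c_\nu=2^d\pi^{d/2}\Gamma(m)/\Gamma(\nu)$, set
$$v=c_\nu\tau^2\kappa^{2\nu},\qquad J(\theta)=|\delta_\theta|_m^2.$$

## 3 Theoretical Properties of KO Calibration

### 3.1 Asymptotic Results

The conditions are listed in Section B of the supplement. In brief:

- (C1) and (C2) require a space-filling design and proper priors.
- (C3), for the Gaussian case, requires a smooth computer model and a bounded range for $\tau$. The physical process must be Hölder continuous, with finite smoothness in each coordinate direction. One kink per direction suffices.
- (C3′), for the Matérn case, requires $f_p$ and $f_s(\cdot,\theta)$ to lie in $W^m(\Omega)$, and $\min J>0$. Both $\tau$ and $\kappa$ range over $(0,\infty)$.

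We begin by describing the likelihood surface at the learned hyperparameters.

**Proposition 1.** *Assume (C1), (C2), and either (C3) or (C3′). There are $\gamma,c,C>0$ and $e_n\to0$ such that the following hold with probability tending to one.*

*(i) In the Gaussian case, $\min_j\hat\kappa_j\ge n^\gamma$ and $n^{\gamma-1}\le v(\hat\eta)\le n^{-\gamma}$. In the Matérn case, $\hat\kappa\le e_n$ and $c\le n^{d/(2m+d)}v(\hat\eta)\le C$.*

*(ii) All first and second derivatives of $\theta\mapsto v(\hat\eta)L(\theta,\hat\eta)-J(\theta)$ are bounded by $e_n$ on $\Theta$. In the Gaussian case one can take $e_n=n^{-\gamma}$.*

The likelihood thus behaves like $\exp\{-J(\theta)/(2v)\}$ with $v\to0$. The two main theorems follow.

**Theorem 1 (Gaussian correlation).** *Under (C1)–(C3), there is $\gamma>0$ such that*
$$\Pi\Big(\|\delta_\theta\|^2_{L_2(\Omega)}>\min_{\theta'}\|\delta_{\theta'}\|^2_{L_2(\Omega)}+n^{-\gamma}\ \Big|\ y\Big)\to0$$
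*in probability. The same holds for $\Pi(\cdot\mid y,\hat\eta)$, and $J(\hat\theta)\le\min J+n^{-\gamma}$ with probability tending to one.*

**Theorem 2 (Matérn correlation).** *Under (C1), (C2) and (C3′), for every $\rho>0$,*
$$\Pi\Big(|\delta_\theta|_m^2>\min_{\theta'}|\delta_{\theta'}|_m^2+\rho\ \Big|\ y\Big)\to0$$
*in probability. The same holds for $\Pi(\cdot\mid y,\hat\eta)$, and $J(\hat\theta)\to\min J$ in probability.*

Neither limit depends on the prior densities or on the density of the design. In particular, the norm in Theorem 1 refers to Lebesgue measure even when the design is not uniform.

### 3.2 Discussion on Uncertainty Quantification

**Theorem 3.** *Assume the conditions of Theorem 1 or 2. Suppose that $J$ has a unique minimizer $\theta^*$, which is interior to $\Theta$, and that $\mathbf V=\frac12\nabla^2J(\theta^*)$ is positive definite. Then, in probability, $\hat\theta\to\theta^*$ and*
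$$\big\|\Pi(\cdot\mid y,\hat\eta)-N\big(\hat\theta,\ v(\hat\eta)\mathbf V^{-1}\big)\big\|_{TV}\to0 .$$

By Proposition 1, the conditional posterior standard deviation has exact order $n^{-d/(4m+2d)}$ in the Matérn case. In the Gaussian case it lies between two powers of $n$ and is also much larger than $n^{-1/2}$.

One might hope that the confounding of parameter and discrepancy would remain visible as posterior spread. It does not. If the parameter has a physical value $\theta_0\ne\theta^*$, the posterior mass of a small neighborhood of $\theta_0$ tends to zero.

### 3.3 Connection with $L_2$ Calibration and Sobolev Calibration

Theorem 1 says that KO calibration is $L_2$-consistent without modification. This does not contradict Tuo and Wu (2016), whose inconsistency theorem fixes the kernel and places the discrepancy in its RKHS. The roughness of $f_p$ forces the likelihood to shorten the length-scales, as their modified method does by prescription.

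Theorem 2 says that with a Matérn kernel, KO calibration is itself a Bayesian form of Sobolev calibration, but for a seminorm. Cutting off a polynomial at a distance tending to infinity shows that $|\cdot|_m$ vanishes on polynomials of degree less than $\nu$. The limit therefore ignores any constant offset between model and reality, however large. For $d=1$ and integer $m$, continuing $g$ by its Taylor polynomials and cutting off in the same way gives
$$|g|_m^2=\int_0^1\big(g^{(m)}\big)^2. \tag{1}$$

## 4 Extension to Stochastic Physical Experiments

Theorem 1 also covers a physical process that is a Gaussian process of finite smoothness.

**Corollary 1.** *Let $f_p$ be a sample path of a centered Matérn process of any smoothness, independent of the noise. Assume (C1), (C2) and the parts of (C3) that do not concern $f_p$. Then the conclusion of Theorem 1 holds for almost every path.*

## 5 Examples

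In both examples, $f_s(x,\theta)=\theta x$ and $\Theta=[-1,1]$.

**Example 1.** Let $f_p(x)=|x-1/2|$ on $[0,1]$. Both theorems apply to the same data. With the Gaussian correlation function, the posterior concentrates at $3\int_0^1xf_p(x)\,dx=3/8$. With the exponential correlation function ($\nu=1/2$, $m=1$), formula (1) shows that it concentrates at $f_p(1)-f_p(0)=0$. The RKHS minimizer for a fixed exponential kernel is $(\kappa/2+\kappa^2/8)/(1+\kappa+\kappa^2/3)$, which is $15/56$ at $\kappa=1$.

**Example 2.** The simple machine of Brynjarsdóttir and O'Hagan (2014) has $f_p(x)=0.65x/(1+x/20)$ on $[0.2,4]$, and the physical value of $\theta$ is $0.65$. Rescale the interval and use the exponential correlation function. The posterior concentrates at the secant slope $0.65/(1.01\times1.2)\approx0.536$.

## 6 Conclusions and Discussion

In the two settings studied here, KO calibration with learned hyperparameters has an explicit limit. The correlation family, together with the smoothness of the physical process, decides whether the method matches function values or derivatives.

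Several questions remain open. Theorem 1 uses an upper bound on $\tau$, and its exponent is not optimized. We do not treat the Gaussian kernel with an analytic physical process, or the Matérn kernel with a discrepancy outside its RKHS. Theorem 3 makes no claim about frequentist coverage of $\theta^*$. Emulation error for expensive computer models is not considered.

# Supplementary Material

## A Notation and Reproducing Kernel Hilbert Spaces

For a function $g$, write $\mathbf g=(g(x_i))_i$ and $\|g\|_n^2=|\mathbf g|^2/n$. Eigenvalues $\lambda_i$ are in decreasing order. Put
$$S=G\Sigma^{-1},\qquad D=\log\det(I+G/\sigma^2),\qquad \Lambda=\prod_{j=1}^d\max(\kappa_j,1),$$
with all $\kappa_j=\kappa$ in the Matérn case. Note that $\operatorname{tr}S\le D$. Primes denote the same quantities at $\eta'$. Constants $c,C$ may depend on auxiliary exponents, but not on $n$, $\theta$, $\eta$ or the data. We take $n$ large throughout.

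Let $k$ be a continuous integrable stationary kernel with $\hat k(\omega)=\int k(x)e^{-i\omega^Tx}dx>0$. Its RKHS on $\mathbb R^d$ has squared norm $\int|\mathcal Fg|^2/\hat k$ (Wendland, 2005, Theorem 10.12). Its RKHS on $\Omega$ consists of the restrictions, with the minimal extension norm. We let $\mathcal H$ be the RKHS of the covariance, on $\mathbb R^d$ in the Gaussian case and on $\Omega$ in the Matérn case. Thus, respectively,
$$\|g\|_{\mathcal H}^2=v^{-1}\int e^{\sum_j\omega_j^2/(4\kappa_j^2)}|\mathcal Fg|^2d\omega,\qquad \|g\|_{\mathcal H}^2=v^{-1}\|g\|_{m,\kappa}^2. \tag{2}$$

If $E:\mathcal H\to\mathbb R^n$ is the map $g\mapsto\mathbf g$, then $G=EE^*$. For $z\in\mathbb R^n$ let $g_z=E^*\Sigma^{-1}z$. Then $\mathbf g_z=Sz$, and
$$z^T\Sigma^{-1}z=\min_{g\in\mathcal H}\big\{\sigma^{-2}|z-\mathbf g|^2+\|g\|^2_{\mathcal H}\big\},\qquad \mathbf u^T\Sigma^{-1}z=\langle u,g_z\rangle_{\mathcal H}\quad(u\in\mathcal H). \tag{3}$$
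The minimum is attained at $g_z$. Also $\log\det\Sigma=n\log\sigma^2+D$.

## B Conditions

**(C1)** For some $p_0$ and $\ell_n=(\log n)^{p_0}$, every axis-parallel box $R\subset\Omega$ with $n|R|\ge\ell_n$ contains between $cn|R|$ and $Cn|R|$ design points.

**(C2)** $\Theta$ is compact and convex with nonempty interior. The range of $\sigma$ is a compact interval in $(0,\infty)$ containing $\sigma_0$, and that of each $\kappa_j$ is $(0,\infty)$. The priors of $\theta,\sigma,\tau$ and the components of $\kappa$ are independent, with continuous positive densities on their ranges. For some $c>0$, the variables $\tau^{\pm c}$ and $\kappa_j^{\pm c}$ have finite prior means.

**(C3)** The covariance is Gaussian, and:

- The range of $\tau$ is $(0,\bar\tau]$, and the density of $\kappa_j$ is at least $ce^{-C\kappa_j}$ for $\kappa_j\ge1$.
- $f_s$ is $C^\infty$ on a neighborhood of $\Omega\times\Theta$.
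- $f_p$ is Hölder continuous with some exponent $s\in(0,1]$.
- For some $r<\infty$ and each $j$, there is a segment crossing $\Omega$ parallel to the $j$th axis on which the $L_2$ distance from $f_p$ to the polynomials of degree less than $k$ is at least $ck^{-r}$, for all $k\ge1$.

**(C3′)** The covariance is Matérn, and:

- The range of $\tau$ is $(0,\infty)$, and its density is at least $ce^{-C/\tau^2}$ for $\tau\le1$.
- $f_p\in W^m(\Omega)$, and $\theta\mapsto f_s(\cdot,\theta)$ is $C^2$ from $\Theta$ into $W^m(\Omega)$.
- $\min_\Theta J>0$.

Condition (C1) holds for Halton sequences. It holds almost surely for independent points with a density bounded above and below. In the Matérn case only cubes are used, so regular grids are also allowed. The prior conditions admit gamma, log-normal and half-Cauchy priors on $\kappa_j$. In the Matérn case they admit the inverse gamma prior on $\tau^2$. No relation between $r$ and $s$ is required. For $|x-1/2|$, the Legendre expansion gives $r=3/2$.

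## C Technical Proofs

### C.1 Preliminary Lemmas

Let $L_0=n\log\sigma_0^2+|\varepsilon|^2/\sigma_0^2$ and $\psi(t)=\log\{(1+t)^2/(4t)\}\ge0$.

**Lemma 1.** *With probability tending to one, $|\varepsilon|^2\le2n\sigma_0^2$ and the following hold on $\Theta\times\mathcal E_n$. The function $L$ is $Cn^2$-Lipschitz in the coordinates $(\theta,\log\tau,\log\kappa,\sigma)$, and*
$$L-L_0\ge\boldsymbol\delta_\theta^T(\Sigma+\sigma_0^2I)^{-1}\boldsymbol\delta_\theta+\sum_i\psi\big(\lambda_i(\Sigma)/\sigma_0^2\big)-C\log n, \tag{4}$$
$$\varepsilon^TS\varepsilon\le C(\operatorname{tr}S+\log n). \tag{5}$$

*Proof.* Every partial derivative in these coordinates satisfies $\pm\partial\Sigma\preceq Cn\Sigma$. This is immediate for $\log\tau$ and $\sigma$. For $\log\kappa$, the Matérn spectral density has a bounded logarithmic derivative. In the Gaussian case the entries of $\partial G$ are bounded, while $\Sigma\succeq cI$.

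Now $S=I-\sigma^2\Sigma^{-1}$, and the sum in (4) equals $2\log\det(\Sigma+\sigma_0^2I)-\log\det\Sigma$ up to a constant. Hence all terms in (4) and (5) are $Cn^2$-Lipschitz when $|\varepsilon|^2\le2n\sigma_0^2$. It suffices to prove both inequalities on an $n^{-2}$-net, which has $n^{O(1)}$ points.

Let $H$ be the sum of the first two terms on the right of (4). The formula for the Hellinger affinity of two normal laws gives $\mathbb Ee^{-(L-L_0)/4}=e^{-H/4}$. Since $0\preceq S\preceq I$, we also have $\mathbb E\exp\{\varepsilon^TS\varepsilon/(4\sigma_0^2)\}\le e^{\operatorname{tr}S/2}$. Markov's inequality and a union bound finish the proof. ∎

**Lemma 2.** *(a) $\lambda_1(G)\le C\tau^2(\ell_n+n/\Lambda)$.*

*(b) Partition $\Omega$ into congruent boxes $R$ with $n|R|\ge n^c$. Every piecewise polynomial $P$ of degree less than $p$ satisfies $\|P\|_{L_2(\Omega)}\le C_p\|P\|_n$.*

*Proof.* (a) Partition $\Omega$ into boxes with sides $1/\lceil\kappa_j\rceil$. By (C1), each contains at most $C(\ell_n+n/\Lambda)$ points. The correlation decays at least exponentially in the number of boxes separating two points. This bounds the row sums of $G$.

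(b) By equivalence of norms on polynomials, $|P|\ge\frac12\sup_R|P|$ on a scaled copy of $R$ inside $R$ of volume $c_p|R|$. Apply (C1) to this copy and sum over $R$. ∎

In the Gaussian case, the *$\beta$-partition*, for $0<\beta\le1/2$, consists of the boxes with sides $h_j=1/\lceil n^\beta\max(\kappa_j,1)\rceil$.

**Lemma 3.** *(a) In the Gaussian case, given $\beta$ and $A$, there is $p$ with the following property. On the threefold dilate of each box of the $\beta$-partition, every $g\in\mathcal H$ is within $Cn^{-A}\|g\|_{\mathcal H}$ of its Taylor polynomial of degree less than $p$ at the center. Moreover, $D\le C_\epsilon\Lambda n^\epsilon$ for every $\epsilon>0$.*

*(b) Let $G$ come from any stationary covariance $k$ with $\hat k(\omega)\le a|\omega|^{-2t}$, where $t>d/2$. Then*
$$\operatorname{tr}S\le C+C(na)^{d/(2t)},\qquad D\le C\log\{2+nk(0)\}+C(na)^{d/(2t)}.$$

*Proof.* (a) The spectral measure of the correlation is a product of $N(0,2\kappa_j^2)$ laws. By Cauchy–Schwarz, for every multi-index $\mu$,
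$$\|\partial^\mu g\|_\infty\le\tau\|g\|_{\mathcal H}\prod_j(2\mu_j\kappa_j^2)^{\mu_j/2}. \tag{6}$$
The Taylor remainder is therefore at most $C_pn^{-\beta p}\|g\|_{\mathcal H}$.

Take $A=1$. Then $E$ is within $Cn^{-1/2}$ of an operator of rank $i_0\le C\Lambda n^{d\beta}$, so $\lambda_{i_0+1}(G)\le C/n$. Hence $D\le i_0\log(1+Cn)+C$. Choose $\beta<\epsilon/d$.

(b) For an integer $p\ge t$, let $Q$ project $\mathbb R^n$ onto the orthogonal complement of the polynomials of degree less than $p$. Let $e_\omega=(e^{i\omega^Tx_j})_j$. Taylor's formula gives $|Qe_\omega|^2\le n\min\{1,(e\sqrt d\,|\omega|/p)^{2p}\}$. Therefore
$$\sum_{i>p^d}\lambda_i(G)\le\operatorname{tr}(QG)=(2\pi)^{-d}\int\hat k(\omega)|Qe_\omega|^2d\omega\le Cna\,p^{d-2t}.$$
It follows that $\lambda_i(G)\le Cna\,i^{-2t/d}$ for $i\ge C$. Sum over $i$, using $\lambda_i(G)\le nk(0)$ for the first few terms. ∎

### C.2 Plausible Hyperparameters

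Let $Z=\int_{\Theta\times\mathcal E_n}e^{-L/2}d\Pi$. Call $\eta\in\mathcal E_n$ *plausible* if $e^{-L(\vartheta,\eta)/2}\ge Z/n$ for some $\vartheta\in\Theta$. We fix such a $\vartheta$, and write $\hat g=g_z$ for $z=y-\mathbf f_\vartheta$.

The estimators in cases 2 and 3 of Section 2.2 are plausible, because a maximum is at least an average. The implausible part of $\mathcal E_n$ has posterior mass at most $1/n$.

Restrict $Z$ to an $n^{-2}$-ball around any $(\theta',\eta')\in\Theta\times\mathcal E_n$. By the Lipschitz bound in Lemma 1,
$$L(\vartheta,\eta)-2\log n\le-2\log Z\le L(\theta',\eta')+P(\eta')+C. \tag{7}$$
Here $P(\eta')$ is the supremum over $\theta'$ of $-2\log$ of the prior mass of that ball. The prior conditions give two bounds:

- In the Gaussian case, $P(\eta')\le C(\Lambda'+\log n)$ if $\tau'=\bar\tau$ and all $\kappa_j'\ge1$.
- In the Matérn case, $P(\eta')\le C_0/\tau'^2+O(\log n)$ if $\kappa'$ is fixed and $1/n\le\tau'\le1/2$. The constant $C_0$ does not depend on $\kappa'$.

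In the Gaussian case put $N=n^{1-\alpha}$ with $\alpha=s/(2s+d)$. In the Matérn case put $N=n^{d/(2m+d)}$.

**Lemma 4.** *The posterior mass of the plausible set tends to one in probability. On an event of probability tending to one, every plausible $\eta$ satisfies the following.*

*(a) At most $C_1N$ eigenvalues of $G$ exceed $2\sigma_0^2$, and $\lambda_1(G)\ge cn/N$.*

*(b) $\Lambda\le CN$.*

*(c) $n\|\hat g-\delta_\vartheta\|_n^2+\|\hat g\|_{\mathcal H}^2\le C(N+\operatorname{tr}S)$.*

*Proof.* Fix any $\theta'$. We first find $\eta'$, with $\sigma'=\sigma_0$, such that $L(\theta',\eta')+P(\eta')\le L_0+CN$.

In the Matérn case take $\kappa'=1$ and $v'=1/N$. Use $g=\delta_{\theta'}$ in (3) and apply Lemma 3(b), noting that $(n/N)^{d/(2m)}=N$.

In the Gaussian case take $\tau'=\bar\tau$ and $\kappa_j'=M=n^{1/(2s+d)}$. Extend $\delta_{\theta'}$ to a compactly supported Hölder function. Convolve it with $M^d\phi(M\cdot)$, where $\phi$ is a Schwartz function with integral one and spectrum in the unit ball. The result $g$ has $\|g\|^2_{\mathcal H'}\le CM^d$, and $w=\delta_{\theta'}-g$ has $|\mathbf w|^2\le CnM^{-2s}=Cn^{1-2\alpha}$. With probability tending to one, $|\varepsilon^T\mathbf w|\le|\mathbf w|\log n$. Use this $g$ in (3) and apply Lemma 3(a).

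By (7), we now have $Z\ge e^{-L_0/2-CN}$ and $L(\vartheta,\eta)\le L_0+CN$. The integral of $e^{-(L-L_0)/2}$ over $\eta\notin\mathcal E_n$ has expectation $\Pi(\eta\notin\mathcal E_n)\le Ce^{-cn}$, by (C2). Since $N=o(n)$, the first assertion follows.

Inequality (4) gives the eigenvalue count in (a). Since $\Sigma\succeq cI$, it also gives
$$\boldsymbol\delta_\vartheta^T\Sigma^{-1}\boldsymbol\delta_\vartheta\le CN. \tag{8}$$
The functions $\delta_\theta$ form a compact subset of $C(\Omega)$ that excludes zero. So $|\boldsymbol\delta_\vartheta|^2\ge cn$ by (C1), and (8) yields $\lambda_1(G)\ge cn/N$.

For (b), part (a) and Lemma 2(a) give
$$n\tau^2=\operatorname{tr}G\le2\sigma_0^2n+CN\tau^2(\ell_n+n/\Lambda).$$
If $\Lambda/N$ exceeds a large constant, this forces $\tau^2\le4\sigma_0^2$. Then $cn/N\le\lambda_1(G)\le C(\ell_n+n/\Lambda)$, so $\Lambda\le CN$ in any case.

For (c), write $\hat g=g_{\boldsymbol\delta_\vartheta}+g_\varepsilon$. The first term is controlled by (3) and (8). For the second, diagonalizing $G$ gives $\sigma^{-2}|\mathbf g_\varepsilon|^2+\|g_\varepsilon\|_{\mathcal H}^2=\sigma^{-2}\varepsilon^TS\varepsilon$, and (5) applies. ∎

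It remains to prove Proposition 1 uniformly over plausible $\eta$ and over the event of Lemma 4. Let $\mathcal U$ consist of the functions $f_s(\cdot,\theta)$ and their first and second $\theta$-derivatives. Let $\langle\cdot,\cdot\rangle_*$ be the bilinear form for which $J(\theta)=\langle\delta_\theta,\delta_\theta\rangle_*$.

Differentiate $L$ and $J$, and use $y-\mathbf f_\theta=(y-\mathbf f_\vartheta)+\mathbf f_\vartheta-\mathbf f_\theta$. This shows that part (ii) follows once we prove, uniformly over $u,w\in\mathcal U$,
$$v\,\mathbf u^T\Sigma^{-1}(y-\mathbf f_\vartheta)-\langle u,\delta_\vartheta\rangle_*\to0,\qquad v\,\mathbf u^T\Sigma^{-1}\mathbf w-\langle u,w\rangle_*\to0. \tag{9}$$
In the Gaussian case we need a polynomial rate in (9).

### C.3 Proof of Proposition 1 in the Gaussian Case

We use the following cutoff construction twice. Given $h_j\in[n^{-2},1]$, let $\Omega^+=\prod_j[-h_j,1+h_j]$. Choose $0\le\chi\le1$ equal to one on $\Omega$, supported in $\Omega^+$, with $|\partial^\mu\chi|\le C_\mu h^{-\mu}$. Suppose that $|\partial^\mu w|\le C_\mu nh^{-\mu}$ on $\Omega^+$ for all $\mu$. Let $\tilde w$ be the function $\chi w$ with all frequencies outside $\{|\omega_j|\le n^\beta/h_j\text{ for all }j\}$ removed.

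Integration by parts gives $|\mathcal F(\chi w)|\le C_pn(1+\max_j|h_j\omega_j|)^{-p}$ for every $p$. Hence
$$\|\tilde w-\chi w\|_{L_2(\mathbb R^d)}+\|\tilde w-\chi w\|_\infty\le Cn^{-2}. \tag{10}$$

*Step 1: the fit converges in $L_2$.* Put $\beta_0=\alpha/(2d)$. By Lemma 4(b), the boxes of the $\beta_0$-partition satisfy $n|R|\ge cn^{\alpha/2}$. Suppose that $\|g\|_{\mathcal H}\le n^{1/2}$ and that $w$ has bounded $s$-Hölder norm. By Lemma 3(a), $g-w$ is uniformly within $Cn^{-\beta_0s}$ of a piecewise polynomial of fixed degree. Lemma 2(b) then gives
$$\|g-w\|_{L_2(\Omega)}\le C\big(\|g-w\|_n+n^{-\beta_0s}\big). \tag{11}$$
Lemmas 3(a) and 4(b) give $\operatorname{tr}S\le Cn^{1-\alpha/2}$. By Lemma 4(c) and (11),
$$\|\hat g\|_{\mathcal H}\le n^{1/2},\qquad\|\hat g-\delta_\vartheta\|_{L_2(\Omega)}\le Cn^{-c}. \tag{12}$$

*Step 2: every length-scale is short.* Let $\mathcal P_{j,k}$ be the functions that are polynomials of degree less than $k$ in $x_j$. By Hölder continuity, the lower bound in (C3) persists, with half the constant, on all parallel segments within distance $ck^{-r/s}$. On every segment, $f_s(\cdot,\vartheta)$ has polynomial approximation error $O(k^{-r-1})$, by Jackson's theorem. So for large $k$,
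$$\operatorname{dist}_{L_2(\Omega)}(\delta_\vartheta,\mathcal P_{j,k})\ge ck^{-r'},\qquad r'=r+(d-1)r/(2s).$$

On the other hand, (6) and Taylor expansion in $x_j$ show that on $\Omega$ the function $\hat g$ is within $\tau\|\hat g\|_{\mathcal H}(2e^2\kappa_j^2/k)^{k/2}$ of an element of $\mathcal P_{j,k}$. For $k=\lceil2e^4\kappa_j^2+2\log n\rceil$ this is at most $1/n$. Thus (12) gives $k^{-r'}\le Cn^{-c}$. Consequently $\min_j\kappa_j\ge n^\gamma$ for some $\gamma\in(0,1)$.

Now $v=\pi^{d/2}\tau^2/\Lambda\le Cn^{-d\gamma}$. Lemmas 2(a) and 4 give $cn/N\le\lambda_1(G)\le C\tau^2n/\Lambda$, so $v\ge c/N$. After decreasing $\gamma$, this proves part (i).

*Step 3: the fit is not large outside $\Omega$.* We show that for every $\epsilon>0$,
$$\|\hat g\|^2_{L_2(\mathbb R^d)}\le v\|\hat g\|_{\mathcal H}^2\le C_\epsilon n^\epsilon. \tag{13}$$
The first inequality follows from (2). For the second, we compare $\eta$ with a competitor that has shorter length-scales.

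Fix a small $\beta$, and let $h_j$ be the sides of the $\beta$-partition. The dilated boxes cover $\Omega^+$. The $L_2$ norm of a polynomial of fixed degree on a dilated box is at most $C$ times its norm on the box. Lemma 3(a) and (12) therefore give $\|\hat g\|_{L_2(\Omega^+)}\le C$.

By (6), the cutoff construction applies to $\hat g$. It yields $\tilde g$ with $\|\tilde g\|_{L_2(\mathbb R^d)}\le C$ and $|\tilde g-\hat g|\le Cn^{-2}$ on $\Omega$. Take $\tau'=\bar\tau$, $\sigma'=\sigma$ and $\kappa_j'=n^\beta/h_j$. Then $\Lambda'\le C\Lambda n^{2d\beta}$, and $\|\tilde g\|_{\mathcal H'}^2\le C\Lambda'$ by (2).

Use $\tilde g$ in (3) at $\eta'$. Its residual sum of squares differs from that of $\hat g$ by $O(1)$. Since $D\ge0$,
$$L(\vartheta,\eta')-L(\vartheta,\eta)\le D'+C\Lambda'-\|\hat g\|_{\mathcal H}^2.$$
By (7), the left side is at least $-C(\Lambda'+\log n)$. Lemma 3(a) gives $D'\le C\Lambda'n^\beta$. Hence $\|\hat g\|_{\mathcal H}^2\le C\Lambda n^{(2d+1)\beta}$. Since $v\le C/\Lambda$, this proves (13).

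*Step 4: proof of (9).* For $u\in\mathcal U$, apply the cutoff construction with $h_j=n^{-\gamma/4}$ and $\beta=\gamma/4$. The spectrum of $\tilde u$ lies in $\{|\omega_j|\le n^{\gamma/2}\}$. There the exponential weight in (2) is $1+O(n^{-\gamma})$. Also $\|\chi u\|_{L_2(\Omega^+\setminus\Omega)}\le Cn^{-\gamma/8}$. By Plancherel's identity and (10), every $g\in\mathcal H$ satisfies
$$\Big|v\langle\tilde u,g\rangle_{\mathcal H}-\int_\Omega ug\Big|\le Cn^{-\gamma/8}\|g\|_{L_2(\mathbb R^d)}. \tag{14}$$
If $|z|^2\le Cn$, then (3) and (10) give $v\,\mathbf u^T\Sigma^{-1}z=v\langle\tilde u,g_z\rangle_{\mathcal H}+O(1/n)$.

Take $z=y-\mathbf f_\vartheta$. Then (12), (14) and (13) with $\epsilon=\gamma/8$ prove the first limit in (9), at a polynomial rate.

Take $z=\mathbf w$ and use $\tilde w$ in (3). This gives
$$n\|g_z-w\|_n^2+\|g_z\|_{\mathcal H}^2\le C/v\le CN.$$
Hence $\|g_z\|_{L_2(\mathbb R^d)}\le C$, and $\|g_z-w\|_{L_2(\Omega)}\le Cn^{-c}$ by (11). Now (14) proves the second limit, also at a polynomial rate. ∎

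### C.4 Proof of Proposition 1 in the Matérn Case

Take any sequence of data sets in the event of Lemma 4, with plausible $\eta=\eta_n$ and with $u_n,w_n\in\mathcal U$. It suffices to prove the assertions along a subsequence. By compactness, we may assume that $\delta_{\vartheta_n}\to\delta$, $u_n\to u$ and $w_n\to w$ in $W^m(\Omega)$. By (C3′), $|\delta|_m>0$.

*Step 1: $v\le C/N$.* Choose an integer $M\asymp N^{1/d}$ with $M^d>C_1N$. By Lemma 4(b), $\kappa\le CM$. Let $\phi$ be smooth, supported in $(0,1)^d$, and equal to one on $[1/4,3/4]^d$. Consider
$$g=\sum_{l\in\{0,\dots,M-1\}^d}b_l\,\phi(M\cdot-l).$$
The supports are disjoint. Bounding $(\kappa^2+|\omega|^2)^m$ by $CM^{2m}(1+|\omega/M|^2)^{\lceil m\rceil}$ gives $\|g\|_{m,\kappa}^2\le CM^{2m-d}|b|^2$. Condition (C1) gives $|\mathbf g|^2\ge cnM^{-d}|b|^2$.

The min–max principle yields $\lambda_{M^d}(G)\ge cnvM^{-2m}$. By Lemma 4(a), this eigenvalue is at most $2\sigma_0^2$. So $v\le CN^{2m/d}/n=C/N$. Lemmas 3(b) and 4(c) now give
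$$\|\hat g-\delta\|_n\to0,\qquad\|\hat g\|_{m,\kappa}^2\le CNv\le C. \tag{15}$$

*Step 2: compactness.* We claim that if $|g_n|_m\le C$ and $\|g_n-f\|_n\to0$ for some $f\in W^m(\Omega)$, then $g_n\to f$ uniformly and weakly in $W^m(\Omega)$.

Split a nearly optimal extension of $g_n$ at frequency $|\omega|=1$. The high part is bounded in $W^m$. The low part has derivatives of order $\lceil m\rceil$ bounded in $L_2$. By Poincaré's inequality, $g_n$ is therefore a polynomial of degree less than $\lceil m\rceil$ plus a function bounded in $W^m(\Omega)$, and hence in supremum norm.

The polynomial has bounded empirical norm, so it is bounded by Lemma 2(b). Thus $g_n$ is bounded in $W^m(\Omega)$ and relatively compact in $C(\Omega)$. By (C1), $f$ is its only limit point. This proves the claim.

The claim applies to $\hat g$, by (15). The seminorm $|\cdot|_m$ is continuous on $W^m(\Omega)$, hence weakly lower semicontinuous. Thus $0<|\delta|_m^2\le C\liminf Nv$, and $v\asymp1/N$. Moreover $\|\hat g\|_{L_2(\Omega)}\ge c$ and $\kappa^{2m}\|\hat g\|^2_{L_2(\Omega)}\le\|\hat g\|^2_{m,\kappa}\le C$. So $\kappa$ is bounded.

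*Step 3: $\kappa\to0$.* Suppose that $\kappa\ge2\kappa_1>0$ along a subsequence. Fix $\kappa'\in(0,\kappa_1]$, and let $\eta'$ have this $\kappa'$ and the same $v$ and $\sigma$ as $\eta$. Then $\tau'^2=v/(c_\nu\kappa'^{2\nu})\asymp1/N$.

The matrix $G'-G$ comes from a covariance with variance at most $\tau'^2$ and Fourier transform
$$0\le v\big\{(\kappa'^2+|\omega|^2)^{-m}-(\kappa^2+|\omega|^2)^{-m}\big\}\le Cv|\omega|^{-2m-2}.$$
The map $A\mapsto\log\det(I+A)$ is subadditive on positive semidefinite matrices. So Lemma 3(b) with $t=m+1$ gives $D'-D\le o(N)$.

Let $F$ be the optimal extension of $\hat g$ for $\|\cdot\|_{m,\kappa}$. We have $\|F\|_{L_2}\ge c$ and $\int|\omega|^{2m}|\mathcal FF|^2\le C$. Hence $|\mathcal FF|^2$ has mass at least $c$ in some fixed ball. On that ball, $(\kappa^2+|\omega|^2)^m-(\kappa'^2+|\omega|^2)^m$ is bounded below, uniformly over $\kappa'\le\kappa_1$. Therefore
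$$\|\hat g\|_{m,\kappa'}^2\le\|\hat g\|_{m,\kappa}^2-c_1,$$
where $c_1>0$ does not depend on $\kappa'$.

Using $\hat g$ in (3) at $\eta'$, we obtain
$$L(\vartheta,\eta')+P(\eta')-L(\vartheta,\eta)\le\frac{C_0c_\nu\kappa'^{2\nu}-c_1}{v}+o(N).$$
For small $\kappa'$ the right side is at most $-cN$, which contradicts (7). This completes part (i).

*Step 4: proof of (9).* By dominated convergence and an exchange of infima, $\|g\|_{m,\kappa}\downarrow|g|_m$ as $\kappa\downarrow0$. Thus $\|g\|_{m,\kappa}^2-|g|_m^2$ is a nonnegative quadratic form. It is bounded on $W^m(\Omega)$ uniformly over $\kappa\le1$, and it tends to zero pointwise.

If $g_n\to g$ weakly in $W^m(\Omega)$, the Cauchy–Schwarz inequality for this form gives
$$\big|\langle u_n,g_n\rangle_{m,\kappa}-\langle u_n,g_n\rangle_*\big|\le C\big(\|u_n\|_{m,\kappa}^2-|u_n|_m^2\big)^{1/2}\to0.$$
Hence $\langle u_n,g_n\rangle_{m,\kappa}\to\langle u,g\rangle_*$.

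By (2) and (3), $v\,\mathbf u_n^T\Sigma^{-1}z=\langle u_n,g_z\rangle_{m,\kappa}$. For $z=y-\mathbf f_\vartheta$, the function $g_z=\hat g$ converges weakly to $\delta$. This gives the first limit in (9).

For $z=\mathbf w_n$, use $w_n$ in (3). Then $\|g_z\|_{m,\kappa}\le C$ and $\|g_z-w_n\|_n^2\le C/(nv)\to0$. By Step 2, $g_z\to w$ weakly, which gives the second limit. ∎

### C.5 Proof of Theorems 1 and 2

Work on the event of Proposition 1, and write $v=v(\hat\eta)$. Since $\Theta$ is convex, part (ii) gives, uniformly on $\Theta^2$,
$$v\{L(\theta,\hat\eta)-L(\theta',\hat\eta)\}=J(\theta)-J(\theta')+O(e_n). \tag{16}$$
In particular, $J(\hat\theta)\le\min J+Ce_n$.

Let $\rho\le1$ with $\rho/e_n\to\infty$. Since $J$ is Lipschitz, the set $\{J\le\min J+\rho/4\}$ has prior mass at least $c\rho^q$. By (16),
$$\Pi(J>\min J+\rho\mid y,\hat\eta)\le C\rho^{-q}e^{-\rho/(4v)}.$$
For Theorem 1, take $\rho=n^{-\gamma/2}$ and rename the exponent. For Theorem 2, keep $\rho$ fixed. In both cases the right side tends to zero. Averaging over a posterior draw $\hat\eta$ proves the statements for $\Pi(\cdot\mid y)$. ∎

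### C.6 Proof of Theorem 3

By (16), $\hat\theta\to\theta^*$. Hence $\hat\theta$ is eventually interior, and the gradient of $L$ vanishes there. By Proposition 1(ii), the Hessian of $vL$ lies between $\mathbf V$ and $3\mathbf V$ on a fixed ball $U$ around $\theta^*$. It tends to $2\mathbf V$ along any sequence converging to $\theta^*$. Outside $U$, (16) gives $L-\min L\ge c/v$.

Substitute $\theta=\hat\theta+v^{1/2}t$. The prior density times $e^{-(L-\min L)/2}$ converges pointwise to a positive constant times $e^{-t^T\mathbf Vt/2}$. On the image of $U$ it is dominated by $Ce^{-t^T\mathbf Vt/4}$. Its integral over the remaining region is $O(v^{-q/2}e^{-c/(2v)})$, which tends to zero. Dominated convergence gives convergence in $L_1$, and normalizing proves the theorem. ∎

### C.7 Proof of Corollary 1

The paths are almost surely Hölder continuous, by Kolmogorov's criterion. On a coordinate segment, the process is a one-dimensional Matérn process of some smoothness $\nu_0$. The argument in Step 1 of Section C.4, with the $L_2$ norm in place of the empirical norm, shows that its covariance operator has eigenvalues $\lambda_k\ge ck^{-2\nu_0-1}$.

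Project the path off the polynomials of degree less than $k$. By the min–max principle, the covariance operator of the residual has largest eigenvalue at least $\lambda_{k+1}$. The $L_2$ norm of the residual is therefore at least $\lambda_{k+1}^{1/2}|\xi_k|$, where $\xi_k$ is standard normal.

By the Borel–Cantelli lemma, $\inf_kk^2|\xi_k|>0$ almost surely. So almost every path satisfies (C3) with $r=\nu_0+5/2$, and Theorem 1 applies conditionally on the path. ∎
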